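\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bp}{\boldsymbol{\phi}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ho}{\hat\omega}
\newcommand{\hs}{\hat\sigma}
\DeclareMathOperator{\slo}{sl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Diophantine exponents of affine subspaces]{Diophantine exponents of affine subspaces: the spectrum problem}
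\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every affine subspace of $\R^n$ has the same almost sure successive minima, up to a logarithmic error, as a coordinate fibre $\{\ba\}\times\R^s$. For subspaces of any given dimension and their nondegenerate submanifolds, we deduce the joint spectrum of the $n$ ordinary exponents and that of the two classical uniform exponents.
\end{abstract}

\maketitle

\section{Introduction}

We write points of $\R^n$ as rows, put $\tilde\y=(\y,1)$, and use Euclidean norms. For $0\le j\le n-1$ consider the system
\begin{equation}\label{eq:def}
\|\w\|\le Q,\qquad \|\tilde\y\wedge\w\|\le Q^{-v}
\end{equation}
in a nonzero decomposable $\w\in\bigwedge^{j+1}\Z^{n+1}$. The ordinary exponent $\omega_j(\y)$ is the supremum of those $v$ for which \eqref{eq:def} is solvable for arbitrarily large $Q$. The uniform exponent $\ho_j(\y)$ is obtained by asking for a solution for all large $Q$. These numbers measure approximation to $\y$ by rational affine subspaces of dimension $j$. The extreme cases are the simultaneous and the dual exponents
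\[
\sigma=\omega_0,\quad \hs=\ho_0,\qquad \omega=\omega_{n-1},\quad\ho=\ho_{n-1}.
\]
Exponents may be infinite, and formulas are then read as limits.

Schmidt \cite{Sch} and Laurent \cite{La} refined Khintchine's transference theorem to
\begin{equation}\label{eq:SL}
\omega_0\ge\frac1n,\qquad
\frac{j\omega_j}{\omega_j+j+1}\le\omega_{j-1}\le\frac{(n-j)\omega_j-1}{n-j+1}\quad(1\le j\le n-1).
\end{equation}
Roy \cite{R2} showed that every solution of \eqref{eq:SL} in $[0,\infty]^n$ comes from a point of $\R^n$. This rests on his description \cite{R1} of all possible successive minima functions of points. Our aim is to obtain the corresponding results for typical points of manifolds.

A smooth submanifold $M$ of an affine subspace $L\subset\R^n$ is \emph{nondegenerate in $L$} if, at almost every point, the partial derivatives of all positive orders of a parameterization span the linear part of $L$. A connected analytic manifold is always nondegenerate in its affine hull. For $L=\R^n$, Kleinbock and Margulis \cite{KM} proved that $M$ is extremal, that is, $\omega=n$ almost everywhere on $M$. The study of proper subspaces, taken up in \cite{K1}, led to the following result.

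\begin{thm}[Kleinbock \cite{K2} for $\omega$, Zhang \cite{Z} for $\sigma$]
Let $M$ be nondegenerate in $L$. At almost every point of $M$, each of $\omega$ and $\sigma$ equals its infimum over $L$.
\end{thm}

The same holds for all $\omega_j$ and $\ho_j$, by de Saxc\'e's form of quantitative nondivergence \cite{dS}; a proof is included in \S2. We denote the almost sure values by $\omega_j(L)=\omega_j(M)$ and $\ho_j(L)=\ho_j(M)$.

These theorems do not say which values occur, or how they are related. Zhang evaluated $\sigma(L)$ for hyperplanes and for lines through the origin in $\R^3$, and pointed out the difficulty of passing from $\omega(L)$ to $\sigma(L)$. Huang \cite{H} characterized extremal subspaces and bounded $\sigma(L)$ from above, leaving its precise behaviour as an open problem. For manifolds defined over the algebraic numbers, the successive minima were determined by Breuillard and de Saxc\'e \cite{BS}. We treat subspaces with arbitrary real coefficients.

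Throughout, $L$ has dimension $s\ge1$ and codimension $m\ge1$, and we put
\[
k=s+1,\qquad d=n+1=m+k.
\]
For a real $a\times b$ matrix $Y$ and $t\ge0$, set $R_Y=(Y\ \ I_a)$ and
\begin{equation}\label{eq:norm}
\|\vv\|_{Y,t}^2=\|\vv\|^2+e^{2t}\|R_Y\vv\|^2,\qquad \vv\in\R^{a+b}.
\end{equation}
Let $\h(Y,t)=(h_1(Y,t),\dots,h_{a+b}(Y,t))$ consist of the logarithms of the successive minima of $\Z^{a+b}$ in this norm. A point $\y$ is a $1\times n$ matrix, and $\h(\y,\cdot)$ determines all of its exponents.

Given $\bp\in\R^{m+1}$ with $\phi_1\le\dots\le\phi_{m+1}$, define
\begin{equation}\label{eq:W}
\W(\bp)=\big(\min(\phi_1,\ell),\dots,\min(\phi_m,\ell),\underbrace{\ell,\dots,\ell}_{s+1}\big)\in\R^{n+1},
\end{equation}
where $\ell$ is the unique number for which $\W(\bp)$ and $\bp$ have the same sum of coordinates. Our main result is the following.

\begin{thm}\label{thm:main}
For every affine subspace $L\subset\R^n$ of codimension $m$ there is a vector $\ba\in\R^m$ such that, for every $M$ nondegenerate in $L$ and almost every $\y\in M$,
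\begin{equation}\label{eq:main}
\h(\y,t)=\W\big(\h(\ba,t)\big)+O(\log t)\qquad(t\to\infty).
\end{equation}
If $L=\{\bb\}\times\R^s$, one can take $\ba=\bb$.
\end{thm}

Thus all $2n$ exponents of $L$ agree with those of the fibre $\{\ba\}\times\R^s$. Although $L$ depends on $(s+1)m$ parameters, the $m$-parameter family of fibres already exhibits every possible behaviour. As the functions $\h(\ba,\cdot)$ are known from \cite{R1}, this classifies the almost sure successive minima on analytic submanifolds of $\R^n$. We use the classification to find several spectra explicitly.

\begin{thm}\label{thm:ordinary}
A tuple $(\omega_0,\dots,\omega_{n-1})\in[0,\infty]^n$ is the tuple of ordinary exponents of an $s$-dimensional affine subspace of $\R^n$ if and only if it satisfies \eqref{eq:SL} and
\begin{equation}\label{eq:face}
\omega_{j-1}=\frac{j\omega_j}{\omega_j+j+1}\qquad(1\le j\le s).
\end{equation}
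\end{thm}

\begin{cor}\label{cor:transfer}
The pairs $(\omega(L),\sigma(L))$ with $\dim L=s$ are exactly the pairs $(\omega,\sigma)$ such that
\[
n\le\omega\le\infty,\qquad\frac{\omega}{(n-1)\omega+n}\le\sigma\le\frac{\omega-m+1}{s\omega+n}.
\]
\end{cor}

The lower bound is Khintchine's. The estimate in \cite{H} gives $\sigma\le(\omega-m)/(s\omega)$, and the upper bound above is strictly smaller whenever $n<\omega<\infty$. For $m=1$ the two bounds meet, in agreement with Zhang's formula for hyperplanes.

\begin{thm}\label{thm:uniform}
Let $m\ge2$. The pairs $(\ho(L),\hs(L))$, where $\dim L=s$ and $L$ lies in no rational affine hyperplane, are exactly the pairs $(\ho,\hs)$ such that
\begin{equation}\label{eq:uniform}
n\le\ho\le\infty,\qquad\frac{\ho-1}{(n-1)\ho}\le\hs\le\frac{\ho-m+1}{(s+1)\ho}.
\end{equation}
In particular, every such subspace of codimension two satisfies
\[
(n-1)\,\hs(L)+\frac1{\ho(L)}=1.
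\]
\end{thm}

For points of the plane the last relation is Jarn\'\i k's identity \cite{J}. Putting $s=0$ in \eqref{eq:uniform} gives German's inequalities \cite{G}, which are optimal for points by \cite{Ma,SS2}.

Recall that $\y$ is \emph{singular} if $t/d-h_1(\y,t)\to\infty$. There are singular points with $\omega=n$ (see \cite{DFSU}). For manifolds of positive dimension a gap appears.

\begin{thm}\label{thm:gap}
Suppose that $L$ lies in no rational affine hyperplane, that $M$ is nondegenerate in $L$, and that the singular points have positive measure in $M$. Then $m\ge2$ and $\omega(M)\ge\theta n$, where $\theta>1$ is defined by
\[
1+\theta+\dots+\theta^{m-1}=n.
\]
The constant $\theta$ is optimal.
\end{thm}

In \S2 we obtain a nondivergence estimate for all successive minima at once. Theorem \ref{thm:main} is proved in \S3, in a form that also covers fractal measures; the main new step is Proposition \ref{prop:key}. The spectra are derived in \S4. In \S5 we express $\sigma(L)$ through the parameterizing matrix and answer two questions from \cite{H}.

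\section{Quantitative nondivergence}

We begin with the relation between minima and exponents. For a subgroup $\Gamma\subset\Z^{a+b}$, let $\|\Gamma\|$ and $\|\Gamma\|_{Y,t}$ be its covolumes in its span $\Gamma_\R$, for the standard norm and for \eqref{eq:norm}. Both equal $1$ if $\Gamma=0$. If $\delta_1,\dots,\delta_{\rk\Gamma}$ are the singular values of $R_Y$ restricted to $\Gamma_\R$, then
\begin{equation}\label{eq:covol}
\|\Gamma\|_{Y,t}=\|\Gamma\|\prod_i(1+e^{2t}\delta_i^2)^{1/2}.
\end{equation}
The functions $h_i(Y,\cdot)$ are nonnegative, nondecreasing and $1$-Lipschitz. Put $H_j=h_1+\dots+h_j$ and $H_0=0$. Minkowski's second theorem gives
\begin{equation}\label{eq:mink}
H_j(Y,t)=\min_{\rk\Gamma=j}\log\|\Gamma\|_{Y,t}+O(1),\qquad H_{a+b}(Y,t)=at+O(1),
\end{equation}
uniformly for $Y$ in a bounded set. Define
\[
\psi_j(Y)=\liminf_{t\to\infty}H_j(Y,t)/t .
\]

Let $Y=\y$ be a point. If $\w$ in \eqref{eq:def} is primitive and $\Gamma$ is the group of integer vectors orthogonal to the subspace that $\w$ represents, then $\|\Gamma\|_{\y,t}^2=\|\w\|^2+e^{2t}\|\tilde\y\wedge\w\|^2$. Taking $t=(1+v)\log Q$, we obtain the usual dictionary
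\begin{equation}\label{eq:dict}
\frac1{1+\omega_j(\y)}=\psi_{n-j}(\y),\qquad
\frac1{1+\ho_j(\y)}=\limsup_{t\to\infty}\frac{H_{n-j}(\y,t)}t .
\end{equation}

Next we recall some terminology from \cite{K2}. Let $\mu$ be a Radon measure on an open subset $U$ of a Euclidean space. All balls are centred in $\supp\mu$, and $\|\chi\|_{\mu,B}$ is the supremum of $|\chi|$ on $B\cap\supp\mu$. The measure $\mu$ is \emph{$D$-Federer} on an open set $V$ if $\mu(3B)\le D\mu(B)$ whenever $3B\subset V$. A function $\chi$ is \emph{$(C,\gamma)$-good} on $V$ if
\[
\mu\{x\in B:|\chi(x)|<\varepsilon\|\chi\|_{\mu,B}\}\le C\varepsilon^\gamma\mu(B)
\]
for all balls $B\subset V$ and all $\varepsilon>0$.

For a continuous map $\f:U\to L$, we call $(\f,\mu)$ \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item Almost every point has a neighbourhood on which, for some $D,C,\gamma>0$, the measure is $D$-Federer and all linear combinations of $1,f_1,\dots,f_n$ are $(C,\gamma)$-good.
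\item For every ball $B\subset U$, the affine hull of $\f(B\cap\supp\mu)$ is $L$.
\end{itemize}
A parameterization of a manifold nondegenerate in $L$, together with Lebesgue measure, is admissible \cite[Lemma 1.2]{K2}. Fractal examples are given in \cite[\S1]{K2}.

\begin{lem}[{\cite[Theorem 2.2]{K2}}]\label{lem:K}
Let $\mu$ be $D$-Federer on $3^NB$, let $\Theta:3^NB\to\mathrm{GL}_N(\R)$ be continuous, and let $\rho>0$. Suppose that for each nonzero primitive $\Gamma\subset\Z^N$ the function $\|\Theta(\cdot)\Gamma\|$ is $(C,\gamma)$-good on $3^NB$ and satisfies $\|\Theta(\cdot)\Gamma\|_{\mu,B}\ge\rho^{\rk\Gamma}$. Then for $0<\varepsilon\le\rho$,
\[
\mu\{x\in B:\|\Theta(x)\vv\|<\varepsilon\text{ for some }\vv\in\Z^N\smallsetminus\{0\}\}\ll(\varepsilon/\rho)^\gamma\mu(B).
\]
The implied constant depends only on $N$, $C$, $D$ and $\dim U$.
\end{lem}

After permuting coordinates we may write
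\begin{equation}\label{eq:par}
L=\{(\tilde\x A,\x):\x\in\R^s\},
\end{equation}
where $A$ is a $k\times m$ matrix. The point $\y$ with parameter $\x$ satisfies $\tilde\y=\tilde\x R_A$. For $\Gamma\subset\Z^d$, let $\delta(\Gamma)$ be the operator norm of $R_A$ on $\Gamma_\R$, and put
\[
b_\Gamma(t)=\log\|\Gamma\|+\log^+\!\big(e^t\delta(\Gamma)\big),\qquad X_j(t)=\min_{\rk\Gamma=j}b_\Gamma(t).
\]
The minimum is attained at a primitive subgroup. We have $X_0=0$ and $X_d(t)=t+O(1)$.

For a real sequence $(z_0,\dots,z_N)$, let $\slo(z_0,\dots,z_N)\in\R^N$ be the vector of successive differences, or slopes, of its greatest convex minorant. This vector is nondecreasing, and it is a Lipschitz, piecewise linear function of the sequence. Define
\[
\PP_L(t)=\slo\big(X_0(t),\dots,X_d(t)\big).
\]
The following proposition is essentially a case of de Saxc\'e's theorem \cite{dS}. We deduce it from Lemma \ref{lem:K}.

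\begin{prop}\label{prop:nondiv}
\leavevmode
\begin{enumerate}
\item For every $\y\in L$ and every $j$, the number $H_j(\y,t)$ is at most the sum of the first $j$ coordinates of $\PP_L(t)$, plus $O(1)$.
\item Let $(\f,\mu)$ be admissible. Almost every point is the centre of a ball $B$ for which there are $c,\gamma>0$ such that, for all $t,r\ge0$,
\begin{equation}\label{eq:tail}
\mu\{x\in B:\|\h(\f(x),t)-\PP_L(t)\|>r\}\le ce^{-\gamma r}.
\end{equation}
Consequently $\h(\f(x),t)=\PP_L(t)+O(\log t)$ for $\mu$-almost every $x$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\vv_1,\dots,\vv_j$ is an orthonormal basis of $\Gamma_\R$, then
\begin{equation}\label{eq:point}
\|\Gamma\|_{\y,t}^2=\|\Gamma\|^2\Big(1+e^{2t}\sum_i(\tilde\y\vv_i)^2\Big),\qquad \tilde\y\vv_i=\tilde\x R_A\vv_i .
\end{equation}
Hence $H_j(\y,t)\le X_j(t)+O(1)$. Since $H_j(\y,t)$ is convex in $j$, this proves (1).

For (2), take $B$ so small that on $3^dB$ the map $\f$ is bounded and the Federer and goodness conditions hold. Constants below do not depend on $t$ or on any subgroup. Put $\chi_\Gamma(x)=\|\Gamma\|_{\f(x),t}$. By \eqref{eq:point} and \cite[Lemma 1.1]{K2}, these functions are $(C,\gamma)$-good with common constants. The vectors $\tilde\x$ attached to the points of $\f(B\cap\supp\mu)$ form a bounded spanning subset of $\R^k$. Therefore
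\[
\|\chi_\Gamma\|_{\mu,B}\asymp e^{b_\Gamma(t)}.
\]

Consider a product of $l\le d$ such functions on a ball $B'\subset3^dB$. Wherever it is less than $\varepsilon$ times the product of their suprema, some factor is less than $\varepsilon^{1/l}$ times its own supremum. This happens on a set of measure at most $lC\varepsilon^{\gamma/l}\mu(B')$. It follows that these products are uniformly good, and that the supremum of a product is comparable to the product of the suprema. We decrease $\gamma$ accordingly.

Fix $t$ and $i$, and write $\PP_L(t)=(P_1,\dots,P_d)$. Let $j<i$ be the number of coordinates smaller than $P_i$. The convex minorant touches the sequence at $j$, so
\begin{equation}\label{eq:support}
X_{j+l}\ge X_j+lP_i\qquad(1\le l\le d-j).
\end{equation}
Choose a primitive $\Gamma_0$ of rank $j$ with $b_{\Gamma_0}=X_j$. Give $\R^d/(\Gamma_0)_\R$ the quotient norm of $\|\cdot\|_{\f(x),t}$, multiplied by $\chi_{\Gamma_0}(x)e^{-X_j-P_i}$. After identifying $\Z^d/\Gamma_0$ with $\Z^{d-j}$, this norm is $\vv\mapsto\|\Theta(x)\vv\|$, where $\Theta(x)$ is the positive square root of its Gram matrix.

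A subgroup $\Gamma/\Gamma_0$ of rank $l$ now has covolume
\[
\chi_\Gamma(x)\,\chi_{\Gamma_0}(x)^{l-1}e^{-lX_j-lP_i}.
\]
This function is uniformly good, and its supremum is $\gg e^{X_{j+l}-X_j-lP_i}\ge1$ by \eqref{eq:support}. So Lemma \ref{lem:K} applies with a fixed $\rho\in(0,1]$. Outside a set of measure $O(e^{-\gamma r})$, every $\vv\in\Z^d\smallsetminus\Gamma_0$ satisfies $\|\vv\|_{\f(x),t}\gg e^{P_i-r}$. As $\rk\Gamma_0<i$, this gives
\[
h_i(\f(x),t)\ge P_i-r-O(1).
\]

We apply this to every $i$. Both $\sum h_i$ and $\sum P_i$ equal $t+O(1)$, so the lower bounds imply $|h_i-P_i|\le dr+O(1)$. This proves \eqref{eq:tail} with new constants. The last assertion follows from the Borel--Cantelli lemma, with $t$ an integer and $r=(2/\gamma)\log t$, because both functions are Lipschitz in $t$.
\end{proof}

Together with \eqref{eq:dict}, the proposition shows that each exponent almost surely equals its infimum over $L$. This value is found by substituting $\PP_L$ for $\h(\y,\cdot)$ in \eqref{eq:dict}.

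\section{Templates and calculations}

We now determine which functions occur as $\PP_L$. The first step expresses $X_j$ through the minima of $A$. That subgroups which stay small along $L$ can be detected by $A$ is also the idea behind Simmons' unpublished proof of the extremality criterion, reported in \cite[\S1]{H}, and behind \cite[\S4]{SY}.

\begin{lem}\label{lem:envelope}
For $0\le j\le d$ and $t\ge0$,
\[
X_j(t)=\min_{0\le u\le t}\big(H_j(A,u)+t-u\big)+O(1).
\]
\end{lem}

\begin{proof}
Let $\Gamma$ have rank $j$, and put $\delta=\delta(\Gamma)$. For $0\le u\le t$, formula \eqref{eq:covol} gives
\[
\log\|\Gamma\|_{A,u}+t-u\ge\log\|\Gamma\|+\log^+(e^u\delta)+t-u\ge b_\Gamma(t).
\]
Now take $u=\min\{t,\log^+(1/\delta)\}$. Then $e^u\delta\le\max\{1,\|R_A\|\}$, so all factors of the product in \eqref{eq:covol} are bounded. Also $t-u\le\log^+(e^t\delta)$. For this $u$ the left side is therefore at most $b_\Gamma(t)+O(1)$. Minimize over $\Gamma$ and use \eqref{eq:mink}.
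\end{proof}

We shall use the parametric geometry of numbers. Piecewise linear functions are understood to be continuous, with finitely many pieces on each bounded interval. An \emph{$(a,b)$-template} is a piecewise linear map $\g:[0,\infty)\to\R^{a+b}$, with partial sums $G_j=g_1+\dots+g_j$, such that
\begin{enumerate}
\item[(T1)] $g_1\le\dots\le g_{a+b}$, and $G_{a+b}$ has constant slope $a$;
\item[(T2)] all slopes of each $g_i$ lie in $[0,1]$;
\item[(T3)] on every interval where $g_j<g_{j+1}$, the function $G_j$ is convex and has integer slopes.
\end{enumerate}
By (T1) and (T2), the slopes of $G_j$ lie between $\max(0,j-b)$ and $\min(j,a)$.

\begin{thm}[{Das, Fishman, Simmons and Urba\'nski \cite[\S4]{DFSU}}]\label{thm:DFSU}
For every $a\times b$ matrix $Y$ there is an $(a,b)$-template $\g$ such that $\h(Y,\cdot)-\g$ is bounded. Conversely, for every $(a,b)$-template $\g$ there is such a matrix $Y$.
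\end{thm}

For vectors this is due to Schmidt and Summerer \cite{SS1} and Roy \cite{R1,R2}. The paper \cite{DFSU} uses the flow $\mathrm{diag}(e^{\tau/a}I_a,e^{-\tau/b}I_b)$. To pass to our normalization, multiply that flow by $e^{\tau/b}$ and put $t=\tau/a+\tau/b$.

The next proposition turns the template of $k$ linear forms in $m$ variables into the template of a single form in $m$ variables.

\begin{prop}\label{prop:key}
Let $\g$ be a $(k,m)$-template with $G_{m+1}(0)=0$, and put
\[
E_j(t)=\min_{0\le u\le t}\big(G_j(u)+t-u\big),\qquad \bp=\slo(E_0,\dots,E_{m+1}).
\]
Then $\bp$ is a $(1,m)$-template, and the sum of its coordinates is $t$.
\end{prop}

\begin{proof}
The functions $E_j$ and $\bp$ are piecewise linear, and $E_0=0$. For $j>m$ the slopes of $G_j$ are at least $1$, so
\begin{equation}\label{eq:top}
E_j(t)=G_j(0)+t\qquad(j>m).
\end{equation}
In particular $E_{m+1}(t)=t$. This gives (T1) and the assertion about the sum.

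Let $\Phi_j$ be the partial sums of $\bp$. Call $j$ a \emph{corner} at time $t$ if $j\in\{0,m+1\}$ or $\phi_j(t)<\phi_{j+1}(t)$. We have $\Phi_j\le E_j$, with equality at corners. Call $u\in[0,t]$ \emph{optimal} for $(j,t)$ if it attains the minimum defining $E_j(t)$.

\smallskip
\emph{Proof of \textup{(T3)}.} Let $j\in\{1,\dots,m\}$ be a corner at $t_0$, and let $u$ be optimal for $(j,t_0)$. Then
\[
\Phi_j(t_0)=G_j(u)+t_0-u,\qquad \Phi_{j\pm1}(t_0)\le G_{j\pm1}(u)+t_0-u .
\]
Subtracting, we find
\begin{equation}\label{eq:sandwich}
g_j(u)\le\phi_j(t_0)<\phi_{j+1}(t_0)\le g_{j+1}(u).
\end{equation}
Let $u_0$ and $u_1$ be the least and the greatest optimal values. By \eqref{eq:sandwich} we have $g_j(u_1)<g_{j+1}(u_0)$. Both functions are nondecreasing, so $g_j<g_{j+1}$ on all of $[u_0,u_1]$. The same then holds on a compact interval $J$ which is a neighbourhood of $[u_0,u_1]$ in $[0,\infty)$.

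On $J$ the function $G_j$ is convex with nonnegative integer slopes. Hence there is $c\in J$ such that, within $J$, it is constant to the left of $c$ and has slopes at least $1$ to the right of $c$. As $t\to t_0$, every limit of optimal values for $(j,t)$ is optimal for $(j,t_0)$. So for $t$ near $t_0$ all optimal values lie in $J$. The minimum over $J\cap[0,t]$ is attained at $\min(t,c)$, and $j$ is still a corner. Thus, near $t_0$,
\[
\Phi_j(t)=E_j(t)=G_j(c)+\max(0,t-c).
\]
So $\Phi_j$ is locally convex, with slopes $0$ and $1$, wherever $j$ is a corner. This proves (T3).

\smallskip
\emph{Proof of \textup{(T2)}.} It suffices to consider an open interval $I$ on which $\bp$ is linear and the set of corners is constant. If $i<j$ are consecutive corners, then
\[
\phi_{i+1}=\dots=\phi_j=\frac{E_j-E_i}{j-i}\quad\text{on }I,
\]
and each of $E_i,E_j$ has slope $0$ or $1$. We need only show that $E_i$ is constant on $I$ if $E_j$ is.

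Suppose $E_j$ is constant on $I$, and let $t\in I$. If some $u<t$ were optimal for $(j,t)$, then $E_j$ would have slope $1$ on $[u,t]$. Hence $t$ itself is optimal. In other words $E_j=G_j$ on $I$, and $G_j(t)-G_j(u)\le t-u$ for all $u\le t$. Since $G_j-G_i$ is nondecreasing, the last inequality also holds for $G_i$, so $E_i=G_i$ on $I$. Finally, the nondecreasing functions $g_1,\dots,g_j$ have constant sum on $I$. Each of them is therefore constant there, and so is $E_i$.
\end{proof}

We also need some elementary facts about $\W$.

\begin{lem}\label{lem:W}
Let $\bp\in\R^{m+1}$ be nondecreasing, with partial sums $\Phi_j$ and total sum $T\ge0$. Let $\W(\bp)=(P_1,\dots,P_d)$ have partial sums $\Pi_i$. Then
\[
\W(\bp)=\slo(\Phi_0,\dots,\Phi_m,\underbrace{T,\dots,T}_{k}),
\]
and for $1\le i\le n$,
\begin{equation}\label{eq:Pi}
\frac{T-\Pi_i}{d-i}=\max_{0\le j\le\min(i,m)}\frac{T-\Phi_j}{d-j}.
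\end{equation}
In particular,
\begin{equation}\label{eq:ends}
P_1=\min\Big(\phi_1,\frac Td\Big),\qquad \ell=P_d=\max_{0\le j\le m}\frac{T-\Phi_j}{d-j}\le\phi_{m+1}.
\end{equation}
\end{lem}

\begin{proof}
Let $j_0$ be the number of indices $i\le m$ with $\phi_i<\ell$. The sequence $\Pi_i$ is convex and runs from $0$ to $T$, so $\Pi_i\le T$. Also $\Pi_i\le\Phi_i$ for $i\le m$, with equality for $i\le j_0$, and $\Pi_i$ is affine for $j_0\le i\le d$. Hence it is the greatest convex minorant of $(\Phi_0,\dots,\Phi_m,T,\dots,T)$. For $j\le\min(i,m)$, convexity gives
\[
\frac{T-\Pi_i}{d-i}\ge\frac{T-\Pi_j}{d-j}\ge\frac{T-\Phi_j}{d-j},
\]
with equality throughout when $j=\min(i,j_0)$. This proves \eqref{eq:Pi}. The cases $i=1$ and $i=n$ give the equalities in \eqref{eq:ends}. The inequality holds because $T-\Phi_j\le(m+1-j)\phi_{m+1}$ and $\phi_{m+1}\ge0$.
\end{proof}

Call a $(1,m)$-template \emph{normalized} if its coordinates sum to $t$. Any $(1,m)$-template can be normalized by adding a constant to all coordinates.

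\begin{thm}\label{thm:class}
Up to bounded differences, the following three families of functions coincide:
\begin{enumerate}
\item $\PP_L$, for affine subspaces $L\subset\R^n$ of codimension $m$;
\item $\W(\bp)$, for normalized $(1,m)$-templates $\bp$;
\item $\W(\h(\ba,\cdot))$, for $\ba\in\R^m$.
\end{enumerate}
Moreover, $\PP_L=\W(\h(\ba,\cdot))+O(1)$ when $L=\{\ba\}\times\R^s$.
\end{thm}

\begin{proof}
The map $\W$ is Lipschitz by Lemma \ref{lem:W}, so families (2) and (3) coincide by Theorem \ref{thm:DFSU}.

Let $L$ be given by \eqref{eq:par}. Choose a $(k,m)$-template $\g$ at bounded distance from $\h(A,\cdot)$, and add a constant so that $G_{m+1}(0)=0$. Let $\bp$ be the normalized template from Proposition \ref{prop:key}. By Lemma \ref{lem:envelope} and \eqref{eq:top},
\[
X_j=E_j+O(1)\quad(j\le m),\qquad X_j(t)=t+O(1)\quad(j>m).
\]
Since $E_{m+1}(t)=t$, the sequences $(E_0,\dots,E_m,t,\dots,t)$ and $(\Phi_0,\dots,\Phi_m,t,\dots,t)$ have the same convex minorants. Lemma \ref{lem:W} now gives $\PP_L=\W(\bp)+O(1)$.

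It remains to prove the last assertion. For $L=\{\ba\}\times\R^s$, the last row of $A$ is $\ba$ and the other rows vanish. So $(\Z^d,\|\cdot\|_{A,t})$ is the orthogonal sum of $(\Z^{m+1},\|\cdot\|_{\ba,t})$ and $s$ copies of $(1+e^{2t})^{1/2}\Z$. As $h_{m+1}(\ba,t)\le t+O(1)$, we obtain
\[
H_j(A,t)=H_j(\ba,t)+O(1)\qquad(j\le m+1).
\]
The functions $h_i(\ba,\cdot)$ are nondecreasing with sum $t+O(1)$, so $H_j(\ba,t)-H_j(\ba,u)\le t-u+O(1)$ for $u\le t$. Lemma \ref{lem:envelope} then gives $X_j=H_j(\ba,\cdot)+O(1)$ for $j\le m+1$. We conclude by Lemma \ref{lem:W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Theorem \ref{thm:class} with Proposition \ref{prop:nondiv}. More generally, this gives \eqref{eq:main} at $\f_*\mu$-almost every point for any admissible pair $(\f,\mu)$, with $\ba$ depending only on $L$.
\end{proof}

\section{Several spectra}

In this section $L$, $\ba$ and $\bp$ are related by
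\[
\PP_L=\W(\bp)+O(1),\qquad \h(\ba,\cdot)=\bp+O(1),
\]
with $\bp$ normalized. Any one of the three may be prescribed. We use the notation of Lemma \ref{lem:W}, with $T=t$.

\begin{proof}[Proof of Theorem \ref{thm:ordinary}]
Put $\psi_i=1/(1+\omega_{n-i})$ for $1\le i\le n$, and $\psi_0=0$. In these coordinates \eqref{eq:SL} reads
\begin{equation}\label{eq:SLpsi}
0\le\frac{\psi_1}1\le\dots\le\frac{\psi_n}n\le\frac1{n+1},\qquad
\frac{1-\psi_1}n\le\frac{1-\psi_2}{n-1}\le\dots\le\frac{1-\psi_n}1 .
\end{equation}
Condition \eqref{eq:face} says that $(1-\psi_i)/(d-i)$ is constant for $m\le i\le n$. Write $\psi_i(L)$ for the almost sure value of $\psi_i$ on $L$. Dividing \eqref{eq:Pi} by $t$ and taking upper limits gives
\begin{equation}\label{eq:psiL}
\frac{1-\psi_i(L)}{d-i}=\max_{0\le j\le\min(i,m)}\frac{1-\psi_j(\ba)}{d-j}.
\end{equation}
So \eqref{eq:face} is necessary. Condition \eqref{eq:SL} is necessary because it holds at every point.

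Conversely, suppose that $\psi_1,\dots,\psi_n$ satisfy both conditions. Then $\psi_1,\dots,\psi_m$ satisfy \eqref{eq:SLpsi} with $m$ in place of $n$. This is clear for the first chain. For the second, note that
\[
\frac{1-\psi_i}{m+1-i}=\frac{1-\psi_i}{d-i}\cdot\frac{d-i}{m+1-i}
\]
is a product of positive nondecreasing sequences. By Roy's theorem \cite{R2} there is $\ba\in\R^m$ with $\psi_j(\ba)=\psi_j$ for $j\le m$. The sequence $(1-\psi_i)/(d-i)$ is nondecreasing for $0\le i\le n$ and constant from $i=m$ on. Hence \eqref{eq:psiL} gives $\psi_i(L)=\psi_i$ for all $i$ when $L=\{\ba\}\times\R^s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transfer}]
We have $\psi_1=1/(1+\omega)\in[0,1/d]$ and $\sigma/(1+\sigma)=1-\psi_n=(1-\psi_m)/k$. So \eqref{eq:SLpsi} gives
\[
\frac{1-\psi_1}n\le\frac\sigma{1+\sigma}\le\frac{1-m\psi_1}k,
\]
which is the stated range.

Now fix $\psi_1\in[0,1/d]$, and put $\psi_0=0$, $\psi_d=1$. The sequence which is affine on $[1,d]$ attains the lower bound. The sequence which is affine on $[0,m]$ and on $[m,d]$ attains the upper bound. Both are convex and affine on $[m,d]$, so they satisfy the conditions of Theorem \ref{thm:ordinary}. Their convex combinations give all intermediate values.
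\end{proof}

For the uniform exponents, \eqref{eq:dict} becomes
\begin{equation}\label{eq:udict}
\frac1{1+\ho(L)}=\limsup_{t\to\infty}\frac{P_1(t)}t,\qquad
1+\frac1{\hs(L)}=\limsup_{t\to\infty}\frac t{\ell(t)}.
\end{equation}

\begin{lem}\label{lem:irr}
The subspace $L$ lies in no rational affine hyperplane if and only if $\phi_1(t)\to\infty$. In that case $\phi_m(t)=\phi_{m+1}(t)$ for arbitrarily large $t$.
\end{lem}

\begin{proof}
If $L$ lies in a rational hyperplane, then $R_A\vv=0$ for some nonzero $\vv\in\Z^d$. So $X_1$ is bounded, and hence so are $P_1$ and $\phi_1$. Otherwise some $\y\in L$ lies in no rational hyperplane. Then $h_1(\y,t)\to\infty$, and $\phi_1\to\infty$ by Proposition \ref{prop:nondiv}(1).

If $\phi_m<\phi_{m+1}$ for all large $t$, then by (T3) the slope of $\Phi_m$ is eventually $0$ or eventually $1$. In the first case $\phi_1$ is eventually constant, and in the second $\phi_{m+1}$ is. Either way $\phi_1$ is bounded.
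\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
The bound $\ho\ge n$ is Dirichlet's. The lower bound for $\hs$ in \eqref{eq:uniform} holds at every point outside the rational hyperplanes by German's theorem \cite{G}, and hence holds for $L$.

\smallskip
\emph{The upper bound.} The set $Z=\{t:\phi_m(t)\ge\ell(t)\}$ is closed. It is unbounded by Lemma \ref{lem:irr} and \eqref{eq:ends}. We claim that for every large $t_0$ there is $t_1\in Z$ with
\begin{equation}\label{eq:move}
P_1(t_1)\ge P_1(t_0),\qquad \ell(t_1)\le\ell(t_0).
\end{equation}
We may assume that $t_0$ lies in a component $(t_-,t_+)$ of the complement of $Z$, with $t_\pm\in Z$. There $\phi_m<\ell\le\phi_{m+1}$. By \eqref{eq:W} and continuity, $P_1=\phi_1$ and $\ell=\phi_{m+1}/k$ on $[t_-,t_+]$. By (T3), either $\Phi_m$ is constant on $[t_-,t_0]$, or it has slope $1$ on $[t_0,t_+]$. In the first case $\phi_1$ is constant on $[t_-,t_0]$, and we take $t_1=t_-$. In the second case $\phi_{m+1}$ is constant on $[t_0,t_+]$, and we take $t_1=t_+$. This proves the claim.

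Put $x=P_1(t_0)/t_0$. Since $t_0\ge mP_1(t_0)+k\ell(t_0)$, it follows from \eqref{eq:move} that $P_1(t_1)/\ell(t_1)\ge kx/(1-mx)$. At $t_1$ the last $k+1$ coordinates of $\W(\bp)$ equal $\ell$. Therefore
\[
\frac{t_1}{\ell(t_1)}-1\ge k+(m-1)\frac{P_1(t_1)}{\ell(t_1)}\ge\frac{k(1-x)}{1-mx}.
\]
Let $t_0\to\infty$ with $x\to1/(1+\ho(L))$. Then $t_1\to\infty$, because $P_1(t_1)\ge P_1(t_0)\to\infty$. By \eqref{eq:udict} we get $1/\hs\ge k\ho/(\ho-m+1)$, as required.

\smallskip
\emph{The construction.} Let $(\ho,\hs)$ satisfy \eqref{eq:uniform}, and put $\rho=1/(\ho\hs)$. Then $0\le\rho\le(n-1)/(\ho-1)\le1$, and the two bounds for $\hs$ can be written as
\[
(m-2)\rho\le1/\hs-k-\rho\le m-2 .
\]
So there is $\rho'\in[\rho,1]$ with $1/\hs=k+\rho+(m-2)\rho'$. Put $\rho_\nu=\max(\rho,1/\nu)$ and $\rho_\nu'=\max(\rho',1/\nu)$. Choose numbers $\lambda_\nu>0$ with $\rho_{\nu+1}\lambda_{\nu+1}>k\lambda_\nu$.

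We build $\bp$ by moves of one kind. To \emph{raise} $\phi_i$ to a given level is to increase it to that level, carrying along every coordinate of larger index that it meets on the way. The moving coordinates stay equal, their sum grows with speed $1$, and the other coordinates stay constant. Start from $\bp(0)=0$ and raise $\phi_{m+1}$ to $k\lambda_1$. Then for $\nu=1,2,\dots$ perform the following cycle:
\begin{enumerate}
\item[(a)] if $m\ge3$, raise $\phi_3$ to $\rho'_\nu\lambda_\nu$;
\item[(b)] raise $\phi_1$ to $\rho_\nu\lambda_\nu$;
\item[(c)] raise $\phi_2$ to $\rho'_\nu\lambda_\nu$;
\item[(d)] raise $\phi_m$ to $k\lambda_\nu$;
\item[(e)] raise $\phi_{m+1}$ to $k\lambda_{\nu+1}$.
\end{enumerate}
The cycle starts with $\phi_m<\rho_\nu\lambda_\nu$ and $\phi_{m+1}=k\lambda_\nu$. After (b), therefore,
\[
\bp=\lambda_\nu(\rho_\nu,\rho_\nu,\rho'_\nu,\dots,\rho'_\nu,k).
\]

Conditions (T1) and (T2) are clear. Whenever the largest moving index increases from $i$ to $i'$, we have $\phi_i=\phi_{i'}$ at that moment. So the slope of $\Phi_j$, which is $0$ or $1$ while $\phi_j<\phi_{j+1}$, cannot drop during that time. This gives (T3). Also $\phi_1\to\infty$. Hence $\bp$ corresponds to a subspace $L$ lying in no rational hyperplane.

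The ratio $\phi_1/t$ increases during (b) and is nonincreasing at other times. At the end of (b) it equals
\[
\frac{\rho_\nu}{k+2\rho_\nu+(m-2)\rho'_\nu}\le\frac1d .
\]
By \eqref{eq:ends} and \eqref{eq:udict}, $\ho(L)=1/(\rho\hs)=\ho$.

From the start of the cycle until the moment in (d) when $\phi_m=\lambda_\nu$, we have $\ell=\lambda_\nu$, so $\ell/t$ decreases. For the rest of the cycle $\Phi_{m-1}$ is constant, and \eqref{eq:ends} gives
\[
\frac{\ell}{t}\ge\frac{1-\Phi_{m-1}/t}{k+1}.
\]
The right side is increasing, and equality holds at the moment just mentioned. So the maximum of $t/\ell$ over the cycle is attained at that moment, and equals $1+k+\rho_\nu+(m-2)\rho'_\nu$. By \eqref{eq:udict}, $\hs(L)=\hs$.
\end{proof}

For Theorem \ref{thm:gap} we use a result of Marnat and Moshchevitin \cite[Theorem 1]{MM}. For $w\ge m\ge2$, let $\theta(w)$ be the positive root of $1+x+\dots+x^{m-1}=w$. If $1,\alpha_1,\dots,\alpha_m$ are linearly independent over $\Q$ and $\ho(\ba)=w$, then $\omega(\ba)\ge\theta(w)w$. Moreover, every finite value of $\omega(\ba)$ allowed by this inequality occurs for such an $\ba$.

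\begin{proof}[Proof of Theorem \ref{thm:gap}]
Suppose that $\phi_1(t_\nu)\ge t_\nu/d$ along a sequence $t_\nu\to\infty$. Then $P_1(t_\nu)=t_\nu/d$. Fix $r$ and a ball $B$ as in Proposition \ref{prop:nondiv}. Every $x\in B$ with $\f(x)$ singular belongs to the set in \eqref{eq:tail} at time $t_\nu$ for all large $\nu$. By Fatou's lemma, these $x$ have measure at most $ce^{-\gamma r}$. Since $r$ and $B$ are arbitrary, the singular points are null in $M$, contrary to assumption.

Hence $\phi_1(t)<t/d$ for all large $t$, and so $\ho(\ba)\ge n$. By Lemma \ref{lem:irr} we have $\phi_1\to\infty$, so $1,\alpha_1,\dots,\alpha_m$ are linearly independent over $\Q$. The same lemma excludes $m=1$, since in that case $\phi_1(t)=t/2$ for arbitrarily large $t$. By \eqref{eq:ends},
\[
\omega(M)=\max\{n,\omega(\ba)\}\ge\theta(n)\,n .
\]

Conversely, for any real $\omega>\theta(n)n$ there is $\ba$, with the same linear independence, such that $\omega(\ba)=\omega$ and $\ho(\ba)>n$. Every point of $L=\{\ba\}\times\R^s$ then has $\ho>n$ and is singular, while $\omega(L)=\omega$.
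\end{proof}

\section{Further remarks}

The vector $\ba$ in Theorem \ref{thm:main} comes from an existence theorem, but the exponents can be computed from $A$ without finding it. Zhang \cite{Z} expressed $\sigma(L)$ through auxiliary exponents defined by multilinear algebra. Huang \cite[\S1]{H} suggested that a formula should have $m+1$ pieces and should involve more than the usual exponents $\omega(A)$ and $\omega(A^T)$ when $m>2$. He also asked when the trivial bound $\sigma(L)\le1/s$ is attained. The next theorem and the example after it settle both points. Note that $\psi_1(A)=1/(1+\omega(A))$.

\begin{thm}\label{thm:formula}
For $L$ as in \eqref{eq:par},
\begin{equation}\label{eq:formula}
\sigma(L)=\max_{0\le j\le m}\frac{1-\psi_j(A)}{n-j+\psi_j(A)}.
\end{equation}
Moreover, $\sigma(L)=1/s$ if and only if the vector $\mathbf a\in\R^{km}$ formed by the entries of $A$ has $\sigma(\mathbf a)=\infty$.
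\end{thm}

\begin{proof}
The last coordinate of $\PP_L(t)$ is $\max_{j\le m}(t-X_j(t))/(d-j)+O(1)$. By Lemma \ref{lem:envelope},
\[
\limsup_{t\to\infty}\frac{t-X_j(t)}t=\limsup_{t\to\infty}\max_{0\le u\le t}\frac{u-H_j(A,u)}t=\max\{0,1-\psi_j(A)\}.
\]
The term $j=0$ is positive, so
\[
\frac{\sigma(L)}{1+\sigma(L)}=\max_{0\le j\le m}\frac{1-\psi_j(A)}{d-j}.
\]
This is \eqref{eq:formula}. It shows that $\sigma(L)=1/s$ if and only if $\psi_m(A)=0$.

Suppose that $1\le q\le Q$ and $\|qA+N\|\ll Q^{-v}$, with $q$ and $N$ integral. The $m$ columns of $\binom{qI_m}{N}$ show that $h_m(A,t)\le\log Q+O(1)$ at $t=(1+v)\log Q$. Thus $\sigma(\mathbf a)=\infty$ implies $\psi_m(A)=0$.

Conversely, let $\psi_m(A)=0$ and $0<\varepsilon<1/m$. For arbitrarily large $t$ there is an integer matrix $\binom{S}{N}$ of rank $m$, with $S$ of size $m\times m$, such that
\[
\|S\|\ll e^{\varepsilon t},\qquad\|AS+N\|\ll e^{(\varepsilon-1)t}.
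\]
If $S$ were singular, Cramer's rule would give a nonzero integer vector $\mathbf c$ with $S\mathbf c=0$ and $\|\mathbf c\|\ll e^{(m-1)\varepsilon t}$. For large $t$ this forces $N\mathbf c=0$, contradicting the rank. So $q=|\det S|$ satisfies $1\le q\ll e^{m\varepsilon t}$. Multiplying by the adjugate of $S$, we see that $qA$ is within $O(e^{(m\varepsilon-1)t})$ of an integer matrix. Since $\varepsilon$ is arbitrary, $\sigma(\mathbf a)=\infty$.
\end{proof}

Further exponents are needed already for $m=2$. Let $a$ be a Liouville number and $L=\{(ax,b,x):x\in\R\}$. Then $A=\mathrm{diag}(a,b)$, and $\omega(A)=\omega(A^T)=\infty$ for every $b$. If $b=a$, Theorem \ref{thm:formula} gives $\sigma(L)=1$. If $b=\sqrt2$, then
\[
h_2(A,t)\ge\min\{h_2(a,t),h_1(b,t)\}\ge t/2-O(1).
\]
So $\psi_2(A)\ge1/2$, and \eqref{eq:formula} gives $\sigma(L)=1/2$.

Corollary \ref{cor:transfer} can also be read in terms of $A$, as the bounds in \cite{H} are. The first coordinate of $\PP_L$ is $\min_{j\ge1}X_j/j$, and Lemma \ref{lem:envelope} gives
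\[
\frac{X_j(t)}j\ge\min_{0\le u\le t}\Big(h_1(A,u)+\frac{t-u}d\Big)-O(1).
\]
Comparing with the terms $j=1$ and $j=d$, we get $\omega(L)=\max\{n,\omega(A)\}$. We do not claim this identity as new; compare \cite[Theorem 0.4]{K2} and the account of Simmons' work in \cite{H}.

Finally, Theorem \ref{thm:main} concerns exponents and, more generally, any property unaffected by an error $O(\log t)$. We do not assert that $L$ and its fibre satisfy the same Khintchine-type laws.

\end{document}
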